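\documentclass[conference,english]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CIE}{C_{\mathrm{S-IE}}}
\newcommand{\CCF}{C_{\mathrm{S-CF}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Limits of Cooperation:\\ How Much Can One Bit Help?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cooperation facilitator is a node that sees the messages of both
encoders of a discrete memoryless multiple access channel and sends
them $\delta$ bits per channel use. Noorzad, Effros, Langberg, and Ho
showed that for input alphabets of size $2^m$ and
$\delta=\log m+\omega(1)$, such a node can raise the sum-capacity by
about $0.76m$. We determine the largest possible increase for all $m$
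and $\delta$. It equals $(m+O(1))g(\delta)$, uniformly in $\delta$,
where $g(\delta)\in[0,1]$ solves $1-h((1+g)/2)=\min\{\delta,1\}$ and
$h$ is the binary entropy. Thus one bit per channel use yields a gain
of $m-O(1)$, no smaller constant rate does, and no rate yields more
than $m$. One explicit channel attains the bound for all $\delta$ at
once. The converse applies to every channel and every code. We also
find the largest gain for $k$ encoders, up to $O(\log m)$.
\end{abstract}

\section{Introduction}

Encoders that share a channel can often deliver more information if
they coordinate their inputs. Coordination must be paid for with
communication elsewhere in the network, so it is natural to ask how
much capacity a given amount of such communication can buy.

Noorzad, Effros, Langberg, and Ho \cite{NELH} posed this question for
the discrete memoryless multiple access channel (DM-MAC) with a
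\emph{cooperation facilitator} (CF). The CF observes both messages
and sends a common signal of rate $\delta$, the \emph{cooperation
rate}, to the encoders. The benchmark is the same channel with
\emph{independent encoders} (IE). For every $\epsilon>0$ and every
sequence $\delta_m=\log m+\omega(1)$ with $\delta_m\le m$, they found
channels with input alphabets of size $2^m$ on which, for large $m$,
the CF raises the sum-capacity by at least
\begin{equation}\label{eq:old}
(3-\sqrt{5+4\epsilon})m-\delta_m
\end{equation}
and by at most $m+\delta_m$. This leaves open the best coefficient of
$m$, whether the cooperation rate needs to grow with $m$, and what is
possible at lower rates.

We answer these questions by finding the largest gain, over all
channels, as a function of both $m$ and $\delta$. The best
coefficient is $1$, and it is reached at a cooperation rate of exactly
one bit per channel use. For smaller $\delta$ the coefficient is an
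explicit function that behaves like $\sqrt{2\delta\ln 2}$ near zero.

The lower bound comes from a channel that, most of the time, erases
its inputs unless they pass a parity check. We compute its IE
sum-capacity exactly. The upper bound faces a different obstacle: the
CF sum-capacity has no known single-letter formula, and a code may
spread the dependence between its codewords over the block in
complicated ways. We handle this with a form of the wringing method
that loses nothing in the leading term.

Section~\ref{sec:prior} reviews the known bounds and the tools that
we borrow. The model and results are stated in
Section~\ref{sec:model}.

\section{Prior Work}\label{sec:prior}

A DM-MAC with $k\ge2$ encoders has finite input alphabets
$\mathcal X_1,\dots,\mathcal X_k$, a finite output alphabet, and an
output distribution $\Pi_x$ for each
$x\in\mathcal X=\mathcal X_1\times\dots\times\mathcal X_k$. We write
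$X=(X_1,\dots,X_k)$ and $\bar X=(X_1,\dots,X_{k-1})$, and we let
$I(P)$ denote $I(X;Y)$ when $X\sim P$. Logarithms are to base 2. The
IE sum-capacity is \cite{Ahlswede71,Liao,ElGamalKim}
\begin{equation}\label{eq:ie}
\CIE=\max_{Q=Q_1\times\dots\times Q_k}I(Q).
\end{equation}
If two encoders confer directly, the sum-capacity grows by at most
the total capacity of the conference links \cite{Willems}. The bound
(\ref{eq:old}) shows that a CF can do far better.

Later work on the CF model fixes the channel and lets $\delta$ tend
to zero. For a large class of channels the gain has infinite slope at
$\delta=0$ \cite{NEL15,NEL18}, and is at least a constant times
$\sqrt\delta$ \cite{NLE}. Kosut, Effros, and Langberg \cite{KEL}
express an achievable constant as an information variance. These
results use the CF to select jointly typical codewords, as in
Marton's scheme \cite{Marton}, and so do we.

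In the other direction, Noorzad, Langberg, and Effros \cite{NLE}
prove that the gain is continuous at $\delta=0$. For every
$\epsilon>0$ they bound the two-user CF sum-capacity by
$(\delta/\epsilon)\log|\mathcal X|+\sigma_1(\epsilon)$, where
$\sigma_1(\epsilon)$ is the maximum of $I(X;Y|U)$ subject to
$I(X_1;X_2|U)\le\epsilon$. When $\sigma_1(\epsilon)-\sigma_1(0)$
grows like $\sqrt\epsilon$, this bounds the gain only by a multiple
of $\delta^{1/3}$.

Their proof uses \emph{wringing}, which Dueck \cite{Dueck} and
Ahlswede \cite{Ahlswede82} developed for the strong converse. One
passes repeatedly to a subcode until the inputs are nearly
independent. Kosut \cite{Kosut} obtained a second-order converse of
the optimal order by choosing each subcode through a comparison of
$P(S)^{1+s}$ with $Q(S)$ over product sets $S$, where $P$ is the
input distribution and $Q$ is a product distribution. We use Kosut's
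criterion. To obtain the exact constant, we use sets that fix all
inputs but one at a single time, and we choose $s$ afresh at each
step. The resulting count is modeled on the proof of the Chernoff
bound by Schmidt, Siegel, and Srinivasan \cite{SSS}.

Channels that erase a prescribed set of input pairs appear in
\cite{NELH}, where the set is random. Related channels built from
nonlocal games are used to study entanglement and non-signaling
assistance \cite{QuekShor,Leditzky}. Yao and Jafar \cite{YaoJafar}
recently gave an algebraic channel of this kind on which
non-signaling assistance multiplies the sum-capacity by nearly $k$.
Their channel also gives a CF gain of about $(k-1)m/2$ at a
cooperation rate of about $m/2$. Our channel uses the binary inner
product, whose mixing property is classical (Lindsey's lemma; see
\cite{ChorGoldreich}).

\section{The Cooperation Facilitator: Model and Results}
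\label{sec:model}

The messages $W_1,\dots,W_k$ are independent, and $W_j$ is uniform on
a set $\mathcal W_j$ of size $\lceil2^{nR_j}\rceil$. The CF computes
from all the messages a signal $Z$ that takes at most
$\lceil2^{n\delta}\rceil$ values. Encoder $j$ transmits a codeword
$X_j^n$ that is a function of $(W_j,Z)$, and the decoder estimates
the messages from $Y^n$. The rates are achievable if the average
error probability can be made to vanish as $n\to\infty$. The supremum
of $R_1+\dots+R_k$ over achievable rates is $\CCF(\delta)$. For $k=2$
this is the model of \cite{NELH}. Define
\begin{equation*}
G_k(m,\delta)=\sup\big(\CCF(\delta)-\CIE\big),
\end{equation*}
where the supremum is over all $k$-user DM-MACs whose input alphabets
have size $2^m$.

Let $h$ be the binary entropy and $d(q\|p)$ the binary divergence.
For $\theta\in[0,1]$, put
\begin{equation*}
\varphi(\theta)=1-h\Big(\frac{1+\theta}{2}\Big)
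=\sum_{j\ge1}\frac{\theta^{2j}\log e}{2j(2j-1)}.
\end{equation*}
Let $g(\delta)=\varphi^{-1}(\delta)$ for $\delta\le1$, and
$g(\delta)=1$ for $\delta\ge1$. The series shows that
\begin{equation}\label{eq:g}
\sqrt\delta\le g(\delta)\le\sqrt{2\delta\ln2}\qquad(0\le\delta\le1),
\end{equation}
and that $g(\delta)\sim\sqrt{2\delta\ln2}$ as $\delta\to0$. Our main
result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that for every integer $m\ge1$
and every $\delta\ge0$,
\begin{equation*}
(m-c)g(\delta)\le G_2(m,\delta)\le\min\{m,\,(m+7)g(\delta)\}.
\end{equation*}
For each $m>c$, a single channel satisfies the lower bound for all
$\delta$.
\end{thm}

In the range of rates covered by (\ref{eq:old}), and indeed for all
$\delta\ge1$, the largest gain is therefore $m-O(1)$. A gain of
$m-o(m)$ is possible if and only if $\liminf\delta_m\ge1$. A gain
linear in $m$ is possible if and only if $\liminf\delta_m>0$, and a
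gain tending to infinity is possible if and only if
$\delta_m=\omega(m^{-2})$.

The upper bound follows from an inequality for individual channels
with any number of encoders. Let
\begin{equation*}
g_k(\delta)=\max\big\{k(q-p):\tfrac1k\le p\le q\le1,\
d(q\|p)\le\delta\big\}.
\end{equation*}
For fixed $v\ge0$, the quantity
\begin{equation*}
d(p+v\|p)=\log e\int_0^v\frac{v-t}{(p+t)(1-p-t)}\,dt
\end{equation*}
is nondecreasing in $p\in[1/2,1-v]$. Hence $g_2=g$.

\begin{thm}\label{thm:converse}
Consider a $k$-user DM-MAC with input alphabets of size at most
$2^m$. Let $M=m+6$ and
\begin{equation*}
p=\max\Big\{\frac1k,\frac{\CIE}{kM}\Big\},\quad
q=p+\frac{\CCF(\delta)-\CIE-\delta}{kM}.
\end{equation*}
If $q>p$, then $q\le1$ and $d(q\|p)\le\delta$. In particular,
\begin{equation}\label{eq:converse}
\CCF(\delta)-\CIE\le(m+6)g_k(\delta)+\delta.
\end{equation}
\end{thm}

By Pinsker's inequality, $g_k(\delta)\le k\sqrt{(\delta\ln2)/2}$. The
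gain of every fixed channel is thus $O(\sqrt\delta)$ as $\delta\to0$,
which matches the order of the lower bounds in \cite{NLE,KEL}. For
large alphabets, (\ref{eq:converse}) is tight for every $k$.

\begin{thm}\label{thm:k}
For fixed $k\ge2$ and $\delta>0$, as $m\to\infty$,
\begin{equation*}
G_k(m,\delta)=m\,g_k(\delta)+O(\log m).
\end{equation*}
\end{thm}

The coefficient $g_k(\delta)$ takes its largest value, $k-1$, exactly
when $\delta\ge\log k$.

Section~\ref{sec:channel} defines the channel for
Theorem~\ref{thm:main}. Section~\ref{sec:CF} bounds its CF
sum-capacity from below, and then proves Theorem~\ref{thm:converse}
and the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:IE}
computes its IE sum-capacity, which completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:k} proves
Theorem~\ref{thm:k}. The lemmas are proved in the appendices.

\section{Channel Construction}\label{sec:channel}

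Let $k=2$ and
$\mathcal X_1=\mathcal X_2=\mathbb F_2^{m-1}\times\mathbb F_2$. For
$x_i=(u_i,\sigma_i)$, define
\begin{equation*}
\chi(x_1,x_2)=(-1)^{\langle u_1,u_2\rangle+\sigma_1+\sigma_2}.
\end{equation*}
Call $x$ \emph{good} if $\chi(x)=1$, and let $\mathcal G$ be the set
of good inputs. Let $V=X$ if $X$ is good, and let $V$ be an erasure
symbol otherwise.

We need two properties of $\chi$. In the next lemma, expectations and
norms refer to the uniform distribution.

\begin{lem}\label{lem:matrix}
(1) Every row and column of $\chi$ sums to zero.

(2) For all real functions $\phi_1$ on $\mathcal X_1$ and $\phi_2$ on
$\mathcal X_2$,
\begin{equation*}
|\E[\phi_1\phi_2\chi]|\le\rho\|\phi_1\|_2\|\phi_2\|_2,
\qquad\rho=2^{(1-m)/2}.
\end{equation*}
\end{lem}

\textbf{Channel Definition:} Fix $\eta\in[0,1]$. With probability
$\eta$ the output is $Y=(0,X)$, and otherwise it is $Y=(1,V)$. The
choice is independent of $X$, so
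\begin{equation}\label{eq:info}
I(X;Y)=\eta H(X)+(1-\eta)H(V).
\end{equation}
For uniform inputs, $H(V)=m+\frac12$ and (\ref{eq:info}) equals
\begin{equation*}
I_0=2m\eta+(1-\eta)\big(m+\tfrac12\big).
\end{equation*}

The case $\eta=0$ already shows why one bit is enough. The encoders
put their messages in $u_1$ and $(u_2)$ and encoder 1 also uses
$\sigma_1$. The CF sends the bit
$\sigma_2=\langle u_1,u_2\rangle+\sigma_1$. No erasure occurs, and the
sum-rate is $2m-1$. Without the CF, the sum-rate is at most $m+O(1)$
(Lemma~\ref{lem:additive}). An additive error of this size would hide
the gain when $\delta$ is small. We remove it by taking $\eta$ of
order $1/m$, which makes uniform inputs exactly optimal for
independent encoders.

\section{Inner and Outer Bounds for the CF Sum-Capacity}\label{sec:CF}

\subsection{Inner Bound}

The following coding result is known for two users \cite{NLE,KEL}. We
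include the standard proof for all $k$.

\begin{lem}\label{lem:coding}
Suppose that under $P$ the inputs $X_1,\dots,X_{k-1}$ are independent
and $I(\bar X;X_k)<\delta$. Then $\CCF(\delta)\ge I(P)$.
\end{lem}

For the channel of Section~\ref{sec:channel} and $\theta\in[0,1]$, let
\begin{equation*}
P_\theta(x)=2^{-2m}(1+\theta\chi(x)).
\end{equation*}
Both marginals are uniform by Lemma~\ref{lem:matrix}, and
$H(X)=2m-\varphi(\theta)$. Hence $I(X_1;X_2)=\varphi(\theta)$. The
input is good with probability $(1+\theta)/2$, and it is then uniform
on $2^{2m-1}$ points. Therefore
\begin{equation*}
H(V)=m+\tfrac12+\big(m-\tfrac12\big)\theta-\varphi(\theta).
\end{equation*}
Since $\varphi(\theta)\le\theta$, (\ref{eq:info}) gives
\begin{align*}
I(P_\theta)&=I_0+(1-\eta)\big(m-\tfrac12\big)\theta-\varphi(\theta)\\
&\ge I_0+\big(m-\eta m-\tfrac32\big)\theta.
\end{align*}
For $\delta>0$, we apply Lemma~\ref{lem:coding} and let $\theta$
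increase to $g(\delta)$. This gives
\begin{equation}\label{eq:inner}
\CCF(\delta)\ge I_0+\big(m-\eta m-\tfrac32\big)g(\delta),
\end{equation}
which also holds for $\delta=0$ by (\ref{eq:ie}).

\subsection{Outer Bound}

Now consider an arbitrary channel as in Theorem~\ref{thm:converse}.
Write $C=\CIE$, and set
\begin{equation*}
\bar C=\max\{C,M\}=pkM,\qquad b=\bar C-C.
\end{equation*}
Note that $1/k\le p<1$ and $0\le b\le M$. A \emph{segment} is a set of
the form $\{\bar x\}\times A$, where $\bar x$ is a value of $\bar X$
and $A\subseteq\mathcal X_k$. A distribution $P$ supported on a
segment is a product distribution, so $I(P)\le\min\{C,m\}$. Hence
\begin{equation}\label{eq:segment}
I(P)+b\le M\quad\text{if $P$ is supported on a segment.}
\end{equation}
For general $P$, we have $I(P)\le H(\bar X)+I(X_k;Y|\bar X)$, so
\begin{equation}\label{eq:general}
I(P)+b\le(k-1)m+M.
\end{equation}
The same decomposition gives $I(P)\le(k-1)m+C$. The point-to-point
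converse gives $\CCF(\delta)\le\max_PI(P)$, and thus
\begin{equation}\label{eq:trivial}
\CCF(\delta)-\CIE\le(k-1)m.
\end{equation}

The next lemma is the single-letter step of the converse. If $P$
carries more information than any product distribution can, it finds
a segment that $P$ favors. It also limits how improbable that segment
can be.

\begin{lem}\label{lem:step}
Let $Q$ be a product distribution on $\mathcal X$. Let $P$ be a
distribution whose support lies in that of $Q$, with $I(P)+b\ge M$.
For each $s\in(0,1]$, there is a segment $S$ with $P(S)>0$ and
\begin{equation*}
\frac{P(S)^{1+s}}{Q(S)}\ge
\min\Big\{1,\ \frac{I(P)+b}{\bar C}\,2^{-s(k-1)M}\Big\}.
\end{equation*}
\end{lem}

Applying this lemma to one time index after another gives a bound for
codes without cooperation. It says that a high-rate set of reliably
decoded message tuples must be an exponentially small fraction of all
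tuples. For $s\ge0$, define
\begin{equation*}
\Lambda(s)=\log\big(1-p+p\,2^{skM}\big).
\end{equation*}

\begin{lem}\label{lem:wring}
Fix a blocklength-$n$ code with independent encoders and message set
$\mathcal W=\mathcal W_1\times\dots\times\mathcal W_k$. Let
$\epsilon\in(0,1)$, and let $\mathcal A\subseteq\mathcal W$ be a
nonempty set of tuples, each with error probability at most
$\epsilon$. Then for all $s\ge0$,
\begin{equation*}
\log\frac{|\mathcal W|}{|\mathcal A|}\ge
s\big((1-\epsilon)\log|\mathcal A|-1+nb\big)-n\Lambda(s).
\end{equation*}
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Let $R$ be an achievable sum-rate with the CF, and fix
$\epsilon\in(0,1)$. For large $n$ there is a code with
$|\mathcal W|\ge2^{nR}$ and average error probability at most
$\epsilon/2$. At least half of the message tuples have error
probability at most $\epsilon$. Among these, some set $\mathcal A$
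with
\begin{equation*}
|\mathcal A|\ge2^{-n\delta-2}|\mathcal W|
\end{equation*}
produces a common CF output $z$.

Give both $z$ and its own message to each encoder, whatever the
messages are. This defines a code with independent encoders on
$\mathcal W$ that agrees with the original code on $\mathcal A$.
Apply Lemma~\ref{lem:wring}, divide by $n$, and let $n\to\infty$ and
then $\epsilon\to0$. We obtain
\begin{equation*}
\delta\ge s(R-\delta+b)-\Lambda(s)\qquad\text{for all }s\ge0.
\end{equation*}
The same holds for $R=\CCF(\delta)$, in which case
$R-\delta+b=qkM$. The supremum of $sqkM-\Lambda(s)$ over $s\ge0$ is
$d(q\|p)$ for $p\le q\le1$, and it is infinite for $q>1$. This proves
the first claim. It follows that $k(q-p)\le g_k(\delta)$, which is
(\ref{eq:converse}).
\end{IEEEproof}

For $k=2$ and $\delta\le1$, we have $\delta\le g(\delta)$ by
(\ref{eq:g}), so (\ref{eq:converse}) gives
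$G_2(m,\delta)\le(m+7)g(\delta)$. Together with (\ref{eq:trivial}),
this is the upper bound of Theorem~\ref{thm:main} for all $\delta$.

\section{The IE Sum-Capacity}\label{sec:IE}

We return to the channel of Section~\ref{sec:channel}. As in
\cite[Lemma~4]{NELH}, we write each input distribution as a mixture of
uniform distributions on nested sets. We also need a bound on the
information carried by the choice of set.

\begin{lem}\label{lem:mixture}
Let $X_1,\dots,X_k$ be independent. There are random nonempty sets
$S_j\subseteq\mathcal X_j$ such that the pairs $(S_j,X_j)$ are
independent and $X_j$ is uniform on $S_j$ given $S_j$. Moreover, for
every function $V$ of $X$,
\begin{equation*}
H(V)\le H(V|S_1,\dots,S_k)+\sum_{j=1}^k\big(H(J_j)+1\big),
\end{equation*}
where $J_j=\lfloor\log|S_j|\rfloor$.
\end{lem}

A rectangle with about $2^m$ points can be entirely good. A much
larger one is about half good, by Lemma~\ref{lem:matrix}. In either
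case $V$ carries at most about $m$ bits, and mixing rectangles adds
only a constant.

\begin{lem}\label{lem:additive}
There is an absolute constant $c_0>0$ such that $H(V)\le m+c_0$
whenever $X_1$ and $X_2$ are independent.
\end{lem}

Nonuniform inputs can give a slightly larger $H(V)$ than uniform ones.
The next lemma shows that they must give up a large amount of input
entropy to do so.

\begin{lem}\label{lem:stable}
There are absolute constants $c_1>0$ and $m_0$ such that for
$m\ge m_0$ and independent $X_1$ and $X_2$,
\begin{equation*}
H(V)\le m+\frac12+\frac{c_1}{m}\big(2m-H(X)\big).
\end{equation*}
\end{lem}

Let $c=\max\{m_0,c_1+\frac32\}$. For $m\le c$, the lower bound of
Theorem~\ref{thm:main} is trivial. For $m>c$, take $\eta=c_1/m$.
Consider independent inputs, and put $D=2m-H(X)\ge0$. By
(\ref{eq:info}) and Lemma~\ref{lem:stable},
\begin{equation*}
I(X;Y)\le I_0-\eta D+(1-\eta)\eta D\le I_0.
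\end{equation*}
Hence $\CIE=I_0$. Now (\ref{eq:inner}) gives
\begin{equation*}
\CCF(\delta)-\CIE\ge(m-c)g(\delta)
\end{equation*}
for every $\delta\ge0$. This completes the proof of
Theorem~\ref{thm:main}.

\section{More Than Two Encoders}\label{sec:k}

The upper bound in Theorem~\ref{thm:k} is (\ref{eq:converse}). For the
lower bound, fix $p$ and $q$ with $1/k\le p<q\le1$ and
$d(q\|p)\le\delta$. Implied constants in this section may depend on
$k$, $p$, $q$, and $\delta$. Following \cite{NELH}, we choose the good
inputs at random, here with constant density.

\begin{lem}\label{lem:random}
Let $|\mathcal X_j|=2^m$ for all $j$. For all large $m$, there is a
set $\mathcal G\subseteq\mathcal X$ with the following properties.

(1) For each $\bar x$, the fraction $p_{\bar x}$ of
$\{\bar x\}\times\mathcal X_k$ that lies in $\mathcal G$ satisfies
$|p_{\bar x}-p|\le1/m$.

(2) If $S_1\times\dots\times S_k$ has at least $km^3\max_j|S_j|$
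points, then a fraction at most $p+1/m$ of them lie in $\mathcal G$.
\end{lem}

Let $Y=X$ if $X\in\mathcal G$, and let $Y$ be an erasure otherwise.
Suppose $X$ is uniform on a product set. If the set meets the size
condition in (2), then $H(Y)\le1+(p+1/m)km$. If it does not, then
$H(Y)\le m+\log(km^3)$. We have $pk\ge1$ and $H(J_j)\le\log(m+1)$, so
Lemma~\ref{lem:mixture} gives $\CIE\le pkm+O(\log m)$. Uniform inputs
give $\CIE\ge pkm-k$.

Next let $q'=q-K/m$, where $K$ is a constant, and define
\begin{equation*}
P(x)=2^{-km}\times
\begin{cases}
q'/p_{\bar x},&x\in\mathcal G,\\
(1-q')/(1-p_{\bar x}),&x\notin\mathcal G.
\end{cases}
\end{equation*}
Under $P$, the tuple $\bar X$ is uniform. Also, $I(\bar X;X_k)$ is at
most the divergence of $P$ from the uniform distribution, which is the
average of $d(q'\|p_{\bar x})$ over $\bar x$. By property (1) and the
convexity of $d(\cdot\|p)$,
\begin{equation*}
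I(\bar X;X_k)\le d(q'\|p)+O(1/m)\le\delta-\frac{K\delta}{m}+O(1/m).
\end{equation*}
The implied constant does not depend on $K$. So for a suitable $K$ and
all large $m$, Lemma~\ref{lem:coding} applies and gives
\begin{equation*}
\CCF(\delta)\ge\sum_{x\in\mathcal G}P(x)\log\frac1{P(x)}
\ge qkm-O(1).
\end{equation*}
The gain is at least $k(q-p)m-O(\log m)$. Choosing the pair $(p,q)$
that attains $g_k(\delta)$ proves Theorem~\ref{thm:k}. Since $p$ was
arbitrary, these channels also show that the inequality
$d(q\|p)\le\delta$ of Theorem~\ref{thm:converse} is asymptotically
tight at every $p\in[1/k,1)$.

\section{Conclusion}

With two encoders and input alphabets of size $2^m$, the most that a
CF of rate $\delta$ can add to the sum-capacity is
$(m+O(1))g(\delta)$. Up to an additive constant, one bit per channel
use achieves everything that unlimited cooperation can. With $k$
encoders the corresponding rate is $\log k$, up to an additive
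$O(\log m)$ in the gain. We have not determined these lower-order
terms. The CF sum-capacity of a general fixed channel also remains
unknown, as does the exact coefficient of $\sqrt\delta$ in its gain.

\appendices

\section{Proof of Lemma~\ref{lem:matrix}}

Flipping $\sigma_1$ or $\sigma_2$ changes the sign of $\chi$, which
gives (1). The matrix $\chi$ is the Kronecker product of a Hadamard
matrix of order $2^{m-1}$ and the matrix
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Its
operator norm is therefore $2^{(m-1)/2}\cdot2$. Dividing by $2^m$ to
pass to the uniform distribution gives (2).

\section{Proof of Lemma~\ref{lem:coding}}

Choose $\delta'$ with $I(\bar X;X_k)<\delta'<\delta$. Draw all
codewords independently, with i.i.d.\ symbols from the marginals of
$P$. Each encoder $j<k$ has one codeword per message. Encoder $k$ has
a list of $\lceil2^{n\delta'}\rceil$ codewords per message. The CF
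sends the index of a codeword in the relevant list that is jointly
typical with the other $k-1$ transmitted codewords. By the covering
lemma \cite[Ch.~3]{ElGamalKim}, such an index exists with probability
tending to one. The inputs and output are then jointly typical with
probability tending to one.

The decoder recovers the messages in the order $1,\dots,k$ by joint
typicality. Codewords of messages that were not sent are independent
of the transmitted codewords and the output. By the packing lemma
\cite[Ch.~3]{ElGamalKim}, the error probability vanishes if
\begin{align*}
R_j&<I(X_j;Y,X_1,\dots,X_{j-1})\qquad(j<k),\\
R_k&<I(X_k;Y,\bar X)-\delta'.
\end{align*}
A rate whose bound is not positive is set to zero and needs no
decoding. Since $X_1,\dots,X_{k-1}$ are independent, the bounds sum to
$I(P)+I(\bar X;X_k)-\delta'$. Let $\delta'$ decrease to
$I(\bar X;X_k)$.

\section{Proof of Lemma~\ref{lem:step}}

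Let $\kappa$ be the maximum of $P(S)^{1+s}/Q(S)$ over segments with
$P(S)>0$. We may assume $\kappa<1$. Single points are segments, so
$Q(x)\ge P(x)^2$ for all $x$. Let $\Pi_Q=\sum_xQ(x)\Pi_x$. On the
support of $Q$, define
\begin{equation*}
\iota(x)=b+D(\Pi_x\|\Pi_Q)\ge0,
\end{equation*}
and put $\bar\iota=\E_P\,\iota$. Then
\begin{equation}\label{eq:means}
\E_Q\,\iota=b+I(Q)\le\bar C,\qquad\bar\iota\ge b+I(P)\ge M.
\end{equation}

We first bound the second moment of $\iota$. Let $L=\log(1/P(X))$ with
$X\sim P$. Since $\Pi_Q\ge Q(x)\Pi_x$, we have
\begin{equation*}
\iota(X)\le b+\log\frac1{Q(X)}\le M+2L.
\end{equation*}
Also $\Pr(L>km+y)\le2^{-y}$ for $y\ge0$, so the positive part of
$L-km$ has second moment at most $2/(\ln2)^2<9$. Hence
\begin{equation}\label{eq:moment}
(\E_P\,\iota^2)^{1/2}\le M+2(km+3)\le(2k+1)\bar\iota.
\end{equation}

For each $\bar x$ and $\tau\ge0$, let $S_{\bar x,\tau}$ be the segment
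of points $x=(\bar x,x_k)$ with $P(x)>0$ and $\iota(x)>\tau$. Then
\begin{equation*}
\nu(\bar x,\tau)=P(S_{\bar x,\tau})/\bar\iota
\end{equation*}
is a probability density with respect to counting measure in $\bar x$
and Lebesgue measure in $\tau$. The mean of $\tau$ under $\nu$ is
$\bar\tau=\E_P\,\iota^2/(2\bar\iota)$. Comparing $\nu$ with the product
of a uniform distribution and an exponential distribution of mean
$\bar\tau$ gives
\begin{equation*}
-\sum_{\bar x}\int\nu\log\nu\,d\tau\le(k-1)m+\log(e\bar\tau).
\end{equation*}
By the definition of $\kappa$ and Jensen's inequality,
\begin{align*}
\kappa\,\E_Q\,\iota
&\ge\kappa\sum_{\bar x}\int Q(S_{\bar x,\tau})\,d\tau
\ge\bar\iota^{\,1+s}\sum_{\bar x}\int\nu^{1+s}\,d\tau\\
&\ge\bar\iota\;2^{-s(k-1)m}\,(e\bar\tau/\bar\iota)^{-s}.
\end{align*}
By (\ref{eq:moment}),
$e\bar\tau/\bar\iota\le e(2k+1)^2/2\le2^{6(k-1)}$ for all $k\ge2$.
Thus $\kappa\,\E_Q\,\iota\ge\bar\iota\,2^{-s(k-1)M}$, and the lemma
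follows from (\ref{eq:means}).

\section{Proof of Lemma~\ref{lem:wring}}

For $w\in\mathcal W$, let $x_t(w)\in\mathcal X$ be the channel input at
time $t$. Its $j$th component depends only on $w_j$. We prove a more
general claim.

Let $\mathcal B\subseteq\mathcal W$ be a product set. Let
$\mathcal A\subseteq\mathcal B$ be nonempty, with each of its tuples
having error probability at most $\epsilon$. Let
$\mathcal T\subseteq\{1,\dots,n\}$ be such that, for each
$t\in\mathcal T$, the set $x_t(\mathcal B)$ lies in a segment. Put
$r=n-|\mathcal T|$ and
\begin{equation*}
a=(1-\epsilon)\log|\mathcal A|-1+nb-|\mathcal T|M.
\end{equation*}
We claim that
\begin{equation}\label{eq:claim}
\log\frac{|\mathcal B|}{|\mathcal A|}\ge sa-r\Lambda(s)
\qquad\text{for all }s\ge0.
\end{equation}
The lemma is the case $\mathcal B=\mathcal W$,
$\mathcal T=\emptyset$.

Let $P_t$ and $Q_t$ be the distributions of $x_t(w)$ when $w$ is
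uniform on $\mathcal A$ and on $\mathcal B$, respectively. Then $Q_t$
is a product distribution whose support contains that of $P_t$. Since
the channel is memoryless, Fano's inequality gives
$(1-\epsilon)\log|\mathcal A|-1\le\sum_tI(P_t)$. Applying
(\ref{eq:segment}) to the times in $\mathcal T$, we get
\begin{equation}\label{eq:fano}
a\le\sum_{t\notin\mathcal T}\big(I(P_t)+b\big).
\end{equation}

We use induction on $r$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Lambda(s)\ge spkM=s\bar C\ge sM.
\end{equation}
So (\ref{eq:claim}) is trivial if $a\le r\bar C$. By (\ref{eq:fano}),
this covers $r=0$.

Suppose $r\ge1$ and $a>r\bar C$. Put $\hat q=a/(rkM)$, so that
$\hat q>p$. By (\ref{eq:fano}), some $t\notin\mathcal T$ satisfies
\begin{equation}\label{eq:t}
I(P_t)+b\ge\hat qkM>\bar C\ge M.
\end{equation}
By (\ref{eq:general}), $1-\hat q\ge6(k-1)/(kM)$. The right side of
(\ref{eq:claim}) is concave in $s$, and it is largest when
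\begin{equation*}
2^{skM}=\frac{\hat q(1-p)}{p(1-\hat q)}.
\end{equation*}
It suffices to prove (\ref{eq:claim}) for this $s$. Since
$(1-p)/p\le k-1$, we have $1<2^{skM}\le kM/6$, so $0<s\le1$. Moreover
$2^{\Lambda(s)}=(1-p)/(1-\hat q)$. Hence
\begin{equation*}
\frac{\hat q}{p}\,2^{-s(k-1)M}=2^{sM-\Lambda(s)}\le1,
\end{equation*}
where the inequality is (\ref{eq:jensen}). By (\ref{eq:t}) and
Lemma~\ref{lem:step}, there is a segment $S$ with $P_t(S)>0$ and
\begin{equation}\label{eq:progress}
\log\frac{P_t(S)}{Q_t(S)}\ge s\log\frac1{P_t(S)}+sM-\Lambda(s).
\end{equation}

Define $\mathcal B'=\{w\in\mathcal B:x_t(w)\in S\}$,
$\mathcal A'=\mathcal A\cap\mathcal B'$, and
$\mathcal T'=\mathcal T\cup\{t\}$. Since $S$ is a product set, so is
$\mathcal B'$, and the new triple meets the hypotheses of the claim.
We have $|\mathcal B'|=Q_t(S)|\mathcal B|$ and
$|\mathcal A'|=P_t(S)|\mathcal A|$. The new value of $a$ therefore
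satisfies
\begin{equation*}
a'\ge a-\log\frac1{P_t(S)}-M.
\end{equation*}
The induction hypothesis holds for all $s\ge0$, and in particular for
our $s$. Together with (\ref{eq:progress}), it gives
\begin{align*}
\log\frac{|\mathcal B|}{|\mathcal A|}
&=\log\frac{|\mathcal B'|}{|\mathcal A'|}+\log\frac{P_t(S)}{Q_t(S)}\\
&\ge sa'-r\Lambda(s)+s\log\frac1{P_t(S)}+sM\\
&\ge sa-r\Lambda(s).
\end{align*}

\section{Proof of Lemma~\ref{lem:mixture}}

List the symbols of $\mathcal X_j$ in order of their probabilities
$\pi_1\ge\pi_2\ge\cdots$, and append a zero to this sequence. Let
$S_j$ consist of the first $\ell$ symbols with probability
$\ell(\pi_\ell-\pi_{\ell+1})$, and draw $X_j$ uniformly from $S_j$.
Then $X_j$ has the required distribution. Do this independently for
each $j$.

Given $J_j$, the symbol $X_j$ is among the first $2^{J_j+1}$. Thus
$H(X_j|J_j)\le\E J_j+1$, while $H(X_j|S_j)\ge\E J_j$. It follows that
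\begin{align*}
I(S_j;X_j)&=I(J_j;X_j)+H(X_j|J_j)-H(X_j|S_j)\\
&\le H(J_j)+1.
\end{align*}
Finally, $I(S_1,\dots,S_k;V)\le\sum_jI(S_j;X_j)$ by data processing and
independence.

\section{Proof of Lemma~\ref{lem:additive}}

Use Lemma~\ref{lem:mixture}, and let $J=J_1+J_2$. Then
$2^J\le|S_1||S_2|<2^{J+2}$. Apply Lemma~\ref{lem:matrix} to the
indicators of $S_1$ and $S_2$. It shows that the fraction of good
points in $S_1\times S_2$ is at most
\begin{equation*}
\gamma(J)=\tfrac12\big(1+\min\{1,2^{(m+1-J)/2}\}\big).
\end{equation*}
Put $v(j)=j\gamma(j)$. Then $H(V|S_1,S_2)\le3+\E\,v(J)$. Since $J_1$
and $J_2$ are independent, each has entropy at most $H(J)$. Hence
\begin{align*}
H(V)&\le5+\E\,v(J)+2H(J)\\
&\le5+2\log\sum_{j=0}^{2m}2^{v(j)/2},
\end{align*}
where the last step is Jensen's inequality. It remains to show that
the sum is $O(2^{m/2})$. We split it into three ranges.

For $j\le m+1$, we have $v(j)=j$, and these terms sum to $O(2^{m/2})$.
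For $j\ge m+1+2\log m$, we have $v(j)\le j/2+1$. Since $j\le2m$, these
terms also sum to $O(2^{m/2})$. At most $2\log m$ terms remain. For
them $\gamma(j)\le(1+2^{-1/2})/2<0.86$, so they sum to at most
$2^{0.43m+O(\log m)}=O(2^{m/2})$.

\section{Proof of Lemma~\ref{lem:stable}}

Put $T=2^{m/4}$. Choose $\lambda_0\in(0,10^{-4}]$ such that
\begin{equation}\label{eq:lambda}
\lambda\big(c_0+\log(e/\lambda)\big)\le10^{-4}
\qquad(0<\lambda\le\lambda_0).
\end{equation}
Choose $m_0\ge30$ such that $(m+2)\rho T\le10^{-4}$ for all
$m\ge m_0$. Let $c_1=5c_0/\lambda_0$ and $D=2m-H(X)$. If
$D\ge\lambda_0m/5$, the lemma follows from Lemma~\ref{lem:additive}.
We assume $D<\lambda_0m/5$ and show that $H(V)\le m+\frac12$.

Throughout, expectations and norms refer to the uniform distribution.
Let $Q=Q_1\times Q_2$ be the input distribution, and define
\begin{equation*}
f_i=2^mQ_i,\qquad F=f_1f_2,\qquad\beta=\E[F\chi].
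\end{equation*}
The input is good with probability $(1+\beta)/2$. Let
\begin{equation*}
\psi(t)=t\log t-(t-1)\log e.
\end{equation*}
Then $D_i:=\E\,\psi(f_i)=m-H(X_i)$ and $D=D_1+D_2$. The inequality
$\ln\sqrt t\ge1-1/\sqrt t$ gives
\begin{equation}\label{eq:psi}
\psi(t)\ge(\sqrt t-1)^2\ge0.
\end{equation}

Let $P_V$ and $U_V$ be the distributions of $V$ under $Q$ and under
uniform inputs. Then $\log(1/U_V)$ equals $2m$ at each good input and
$1$ at the erasure symbol. So
\begin{equation*}
H(V)=m+\tfrac12+\big(m-\tfrac12\big)\beta-D(P_V\|U_V).
\end{equation*}
We may therefore assume $\beta>0$. Write
$D(P_V\|U_V)=\sum_vU_V(v)\psi(P_V(v)/U_V(v))$ and drop the erasure
term. It then suffices to prove that
\begin{equation*}
\Gamma:=\E\big[mF\chi-\one_{\mathcal G}\psi(F)\big]\le0.
\end{equation*}

Call $x_i$ \emph{heavy} if $f_i(x_i)>T$, and \emph{light} otherwise.
Let $\lambda_i$ be the $Q_i$-probability of the heavy symbols. For
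$t>T$ and $m\ge30$, we have $\psi(t)\ge t(m/4-\log e)\ge tm/5$. Hence
\begin{equation}\label{eq:heavy}
\lambda_1+\lambda_2\le5D/m<\lambda_0.
\end{equation}
We consider two cases, according to the size of
$\alpha=\|\sqrt F-1\|_2$.

\emph{Case 1: $\alpha\le1/25$.} Averaging over the other input and
using the Cauchy--Schwarz inequality, we get
\begin{equation*}
\|f_i-1\|_1\le\|F-1\|_1\le2\alpha.
\end{equation*}
Write $f_i-1=\xi_i+\zeta_i$, where $\xi_i$ is supported on the light
symbols and $\zeta_i$ on the heavy ones. Then $\|\xi_i\|_1\le2\alpha$
and $\|\zeta_i\|_1\le\lambda_i$. By (\ref{eq:psi}),
\begin{equation*}
\|\xi_i\|_2^2\le(\sqrt T+1)^2\,\E(\sqrt{f_i}-1)^2\le4TD_i.
\end{equation*}
By part (1) of Lemma~\ref{lem:matrix},
$\beta=\E[(f_1-1)(f_2-1)\chi]$. Part (2) and (\ref{eq:heavy}) now give
\begin{align*}
\beta&=\E[\xi_1\xi_2\chi]+\E[\zeta_1(f_2-1)\chi]
+\E[\xi_1\zeta_2\chi]\\
&\le4\rho T\sqrt{D_1D_2}+2\alpha(\lambda_1+\lambda_2)\\
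&\le(2\rho T+10\alpha/m)D.
\end{align*}

For the other term of $\Gamma$, we use the identity
\begin{equation*}
\psi(F)=f_2\psi(f_1)+f_1\psi(f_2)+(f_1-1)(f_2-1)\log e.
\end{equation*}
Recall that $\one_{\mathcal G}=(1+\chi)/2$. For each $x_1$, the average
of $\one_{\mathcal G}f_2$ over $x_2$ is at least
$\frac12-\frac12\|f_2-1\|_1\ge\frac12-\alpha$. The same holds with the
inputs exchanged. Also
$\E[\one_{\mathcal G}(f_1-1)(f_2-1)]=\beta/2>0$. Therefore
$\E[\one_{\mathcal G}\psi(F)]\ge(\frac12-\alpha)D$, and
\begin{equation*}
\Gamma\le\big(2m\rho T+11\alpha-\tfrac12\big)D\le0.
\end{equation*}

\emph{Case 2: $\alpha>1/25$.} Partition $\mathcal X$ into three
rectangles. In $\mathcal L$ both symbols are light. In $\mathcal H_1$
the first is heavy. In $\mathcal H_2$ the first is light and the second
is heavy. Split $\Gamma$ accordingly as
$\Gamma_{\mathcal L}+\Gamma_{\mathcal H_1}+\Gamma_{\mathcal H_2}$.

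The light part of $f_i$ has squared $2$-norm at most $T$, and
$\|\sqrt{f_i}\|_2=1$. Expanding $(\sqrt F-1)^2$ into three product
functions and applying Lemma~\ref{lem:matrix}, we obtain
\begin{equation*}
|\E[\one_{\mathcal L}F\chi]|\le\rho T,\quad
|\E[\one_{\mathcal L}(\sqrt F-1)^2\chi]|\le4\rho T.
\end{equation*}
Outside $\mathcal L$ we use $(\sqrt F-1)^2\le F+1$. The heavy symbols
of encoder $i$ have uniform probability at most $\lambda_i$. So by
(\ref{eq:heavy}),
\begin{equation*}
\E[\one_{\mathcal L}(\sqrt F-1)^2]\ge\alpha^2-2\lambda_0.
\end{equation*}
Together with (\ref{eq:psi}), these bounds give
\begin{equation*}
\Gamma_{\mathcal L}\le(m+2)\rho T-\frac{\alpha^2}{2}+\lambda_0
\le-6\cdot10^{-4}.
\end{equation*}

Now let $\mathcal H$ be $\mathcal H_1$ or $\mathcal H_2$, and put
$\lambda=Q(\mathcal H)\le\lambda_0$. If $\lambda=0$, then
$\Gamma_{\mathcal H}\le0$. Otherwise we use
$\psi(F)\ge F\log F-F\log e$, $\log F=2m+\log Q$, and
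$\chi-2\cdot\one_{\mathcal G}=-1$. These give
\begin{equation*}
\Gamma_{\mathcal H}\le
\sum_{x\in\mathcal H\cap\mathcal G}Q(x)\log\frac1{Q(x)}
-m\lambda+\lambda\log e.
\end{equation*}
Conditioned on $\mathcal H$, the inputs are still independent.
Lemma~\ref{lem:additive}, applied to the conditional distribution,
bounds the sum by $\lambda(m+c_0+\log(1/\lambda))$. Hence
$\Gamma_{\mathcal H}\le10^{-4}$ by (\ref{eq:lambda}). Adding the three
parts gives $\Gamma<0$.

\section{Proof of Lemma~\ref{lem:random}}

Place each input in $\mathcal G$ independently with probability $p$.
By Hoeffding's inequality \cite{Hoeffding}, the fraction of $N$ given
points that lie in $\mathcal G$ exceeds $p+1/m$ with probability at
most $e^{-2N/m^2}$. The same bound holds for falling below $p-1/m$.
Thus (1) fails with probability at most
\begin{equation*}
2^{(k-1)m+1}\exp\big(-2^{m+1}/m^2\big).
\end{equation*}
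There are at most $2^{km\ell}$ nonempty product sets with
$\max_j|S_j|=\ell$. Each one that meets the size condition violates
(2) with probability at most $e^{-2km\ell}$. Thus (2) fails with
probability at most $\sum_{\ell\ge1}(2/e^2)^{km\ell}$. Both bounds tend
to zero as $m\to\infty$, so a set with both properties exists.

\begin{thebibliography}{99}

\bibitem{NELH}
P.~Noorzad, M.~Effros, M.~Langberg, and T.~Ho, ``On the power of
cooperation: Can a little help a lot?'' in \emph{Proc. IEEE Int. Symp.
Inf. Theory}, 2014. Extended version: arXiv:1401.6498.

\bibitem{Ahlswede71}
R.~Ahlswede, ``Multi-way communication channels,'' in \emph{Proc. 2nd
Int. Symp. Inf. Theory}, 1971.

\bibitem{Liao}
H.~Liao, ``Multiple access channels,'' Ph.D. dissertation, University
of Hawaii, 1972.

\bibitem{ElGamalKim}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

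\bibitem{Willems}
F.~M.~J. Willems, ``The discrete memoryless multiple access channel
with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory},
vol.~29, no.~3, 1983.

\bibitem{NEL15}
P.~Noorzad, M.~Effros, and M.~Langberg, ``On the cost and benefit of
cooperation,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.
Extended version: arXiv:1504.04432.

\bibitem{NEL18}
P.~Noorzad, M.~Effros, and M.~Langberg, ``The unbounded benefit of
encoder cooperation for the $k$-user MAC,'' \emph{IEEE Trans. Inf.
Theory}, vol.~64, 2018. arXiv:1601.06113.

\bibitem{NLE}
P.~Noorzad, M.~Langberg, and M.~Effros, ``Negligible cooperation:
Contrasting the maximal- and average-error cases,'' arXiv:1911.10449,
2019.

\bibitem{KEL}
O.~Kosut, M.~Effros, and M.~Langberg, ``Every bit counts: Second-order
analysis of cooperation in the multiple-access channel,''
arXiv:2102.01247, 2021.

\bibitem{Marton}
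K.~Marton, ``A coding theorem for the discrete memoryless broadcast
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.

\bibitem{Dueck}
G.~Dueck, ``The strong converse to the coding theorem for the
multiple-access channel,'' \emph{J. Combin. Inform. System Sci.},
vol.~6, 1981.

\bibitem{Ahlswede82}
R.~Ahlswede, ``An elementary proof of the strong converse theorem for
the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.},
vol.~7, 1982.

\bibitem{Kosut}
O.~Kosut, ``A second-order converse bound for the multiple-access
channel via wringing dependence,'' arXiv:2007.15664, 2020.

\bibitem{SSS}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan, ``Chernoff--Hoeffding
bounds for applications with limited independence,'' \emph{SIAM J.
Discrete Math.}, vol.~8, no.~2, 1995.

\bibitem{QuekShor}
Y.~Quek and P.~W. Shor, ``Quantum and superquantum enhancements to
two-sender, two-receiver channels,'' \emph{Phys. Rev. A}, vol.~95,
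2017.

\bibitem{Leditzky}
F.~Leditzky, M.~A. Alhejji, J.~Levin, and G.~Smith, ``Playing games
with multiple access channels,'' \emph{Nature Commun.}, vol.~11, 2020.
arXiv:1909.02479.

\bibitem{YaoJafar}
Y.~Yao and S.~A. Jafar, ``The capacity region of the multiple access
channel with non-signaling assistance,'' arXiv:2608.13860, 2026.

\bibitem{ChorGoldreich}
B.~Chor and O.~Goldreich, ``Unbiased bits from sources of weak
randomness and probabilistic communication complexity,'' \emph{SIAM J.
Comput.}, vol.~17, no.~2, 1988.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random
variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\end{thebibliography}

\end{document}
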